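\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PSU}{{\mathrm{PSU}}}
\newcommand{\PSp}{{\mathrm{PSp}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\PO}{{\mathrm P\Omega}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\rO}{{\mathrm O}}
\newcommand{\rU}{{\mathrm U}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Chiral finite simple groups and dualizing automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

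\begin{abstract}
Let $S$ be a non-abelian finite simple group. We determine when the image of every word map on $S$ is closed under inversion. We also determine when a single automorphism of $S$ takes every conjugacy class to its inverse.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A word $w$ in $k$ letters defines a map $G^k\rightarrow G$, whose image is denoted by $w(G)$. Following Cocke and Ho (\cite{ch}), we call $G$ \emph{achiral} if
\begin{equation}\label{achiral}
 w(G)^{-1}=w(G)\qquad\textrm{for every word $w$,}
\end{equation}
and \emph{chiral} otherwise. Cocke and Ho began the classification of chiral finite groups, and observed that the Mathieu group $M_{11}$ is chiral (see also \cite{gkp}). Bhunia, Kulshrestha and Singh (\cite{bks}) proved that the alternating groups and most classical simple groups are achiral, and that $G_2(q)$ is chiral in characteristic greater than $3$. They left the study of further exceptional groups open. We complete the classification for simple groups, and we also classify the simple groups with the following stronger property.

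\begin{defi}
An automorphism $\alpha$ of $G$ is said to be \emph{dualizing} if $\alpha(g)$ is conjugate in $G$ to $g^{-1}$ for all $g\in G$. The group $G$ is said to be \emph{real} if the identity automorphism is dualizing.
\end{defi}

Equivalently, twisting by $\alpha$ takes every irreducible complex representation to its dual. The full isometry groups of classical forms have dualizing automorphisms (see \cite[Chapter 4]{mvw} and \cite{rv}). Prasad (\cite{pr}) defined a candidate for reductive groups, under a $2$-torsion hypothesis on the diagonal automorphisms. Its effect on the characters of finite reductive groups is studied in \cite{am}.

Throughout, $S$ denotes a non-abelian finite simple group, $q=p^f$ is a power of a prime $p$, and $\e=\pm1$. The real simple groups were found by Tiep and Zalesski in \cite[Theorem 1.2]{tz}.

\begin{theorem}\label{real}
The group $S$ is real if and only if it is isomorphic to one of the following groups:
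\begin{enumerate}
\item $\PSp_{2n}(q)$, with $n\geq 1$ and $q\not\equiv 3\pmod 4$;
\item $\Omega_{2n+1}(q)$, with $n\geq 3$ and $q$ odd, where $q\equiv 1\pmod 4$ or $n=4$;
\item $\PO^\e_{4m}(q)$, with $m\geq 2$, where $\e=-1$, or $q\not\equiv 3\pmod 4$, or $m=2$;
\item ${}^3D_4(q)$, $A_{10}$, $A_{14}$, $J_1$ or $J_2$.
\end{enumerate}
\end{theorem}

Our first result is the classification of achiral simple groups.

\begin{theorem}\label{main1}
The group $S$ is achiral if and only if it is isomorphic to an alternating group, a classical group, a group ${}^3D_4(q)$, or one of
\[
 M_{12},\quad J_1,\quad J_2,\quad J_3,\quad HS,\quad Suz,\quad He,\quad HN,\quad Fi_{22},\quad O'N.
\]
\end{theorem}

Our second result extends Theorem \ref{real} to arbitrary automorphisms.

\begin{theorem}\label{main2}
The group $S$ has a dualizing automorphism if and only if it is real or is isomorphic to one of the following groups:
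\begin{enumerate}
\item $A_7$, $A_8$ or $A_{12}$;
\item $\PSL_n(q)$ with $\gcd(n,q-1)\leq 2$, or $\PSU_n(q)$ with $\gcd(n,q+1)\leq 2$;
\item $\PSp_{2n}(q)$;
\item $\PO^\e_{2n}(q)$, with $n\geq 5$ odd and $q\not\equiv \e\pmod 4$.
\end{enumerate}
A dualizing automorphism of $S$ is unique up to inner automorphisms.
\end{theorem}

In particular, for classical simple groups it is necessary that the group of outer diagonal automorphisms be killed by $2$. This is not sufficient, as the groups $\Omega_7(q)$ with $q\equiv 3\pmod 4$ show.

The proofs use the classification of finite simple groups, and the sporadic groups are treated by means of the Atlas (\cite{atlas}). Two of our tools come from earlier work on real elements (see \cite{fz,tz}): the spinor norms of inverting involutions, and the non-real unipotent characters.

\section{Automorphisms}

We begin with a consequence of a theorem of Lubotzky, which is already used in \cite{ch}.

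\begin{lemma}\label{word}
The group $S$ is achiral if and only if every element of $S$ is sent to its inverse by some automorphism. In particular, $S$ is achiral if it has a dualizing automorphism.
\end{lemma}
\begin{proof}
Each set $w(S)$ is stable under $\Aut(S)$, so the condition is sufficient. By \cite{lu}, every $\Aut(S)$-stable subset of $S$ containing $1$ is the image of a word. Applying \eqref{achiral} to the union of $\{1\}$ and the $\Aut(S)$-orbit of an element gives the converse.
\end{proof}

\begin{lemma}\label{central}
Any two dualizing automorphisms of $S$ have the same image in $\Out(S)$. This image is central and has order at most $2$.
\end{lemma}
\begin{proof}
Feit and Seitz proved that an automorphism of $S$ fixing every conjugacy class is inner (\cite[Theorem C]{fs}). If $\alpha$ and $\alpha'$ are dualizing, this applies to $\alpha^{-1}\alpha'$ and to $\alpha^2$. Since every conjugate of $\alpha$ in $\Aut(S)$ is dualizing, the image of $\alpha$ is central.
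\end{proof}

Write $\PSL^+_n(q)=\PSL_n(q)$ and $\PSL^-_n(q)=\PSU_n(q)$.

\begin{lemma}\label{diag}
Suppose that either $S=\PSL^\e_n(q)$ with $n\geq 3$ and $d=\gcd(n,q-\e)$, or $S=\PO^\e_{2n}(q)$ with $n\geq 5$ odd and $d=\gcd(4,q-\e)$. If $d\geq 3$, then $S$ has no dualizing automorphism.
\end{lemma}
\begin{proof}
Write $S=\G^F/Z(\G^F)$, where $\G$ is simply connected of type $A_{n-1}$ or $D_n$ over $\overline{\F}_p$. Let $\varphi$ be the standard Frobenius map of $\G$ over $\F_p$, and let $\gamma$ be the graph automorphism of order $2$. Thus $F=\varphi^f$ or $F=\varphi^f\gamma$. Every automorphism of $S$ has the form
\[
 \alpha=\delta\,\varphi^i\gamma^j,\qquad 0\leq i<f,\quad j\in\{0,1\},
\]
with $\delta$ inner-diagonal. The outer diagonal automorphisms form a cyclic group of order $d$, which is inverted by $\gamma$ (see \cite[Theorems 2.5.1 and 2.5.12]{gls}).

Let $L(\lambda)$ be the irreducible $\G$-module of highest weight $\lambda$, and write $L(\lambda^*)$ for its dual. Its twists by $\delta$, $\varphi$ and $\gamma$ are $L(\lambda)$, $L(p\lambda)$ and $L(\lambda^*)$, respectively. Call $\lambda$ restricted if its coordinates in the basis of fundamental weights $\omega_1,\omega_2,\dots$ are less than $q$. By Steinberg's theorem (\cite{st}), the modules $L(\lambda)$ with $\lambda$ restricted remain irreducible and pairwise non-isomorphic on $\G^F$.

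Assume that $\alpha$ is dualizing. Comparing Brauer characters, we see that $\alpha$ takes every irreducible $\overline{\F}_pS$-module to its dual. First let $\lambda$ be the highest root. Then $L(\lambda)$ is an $S$-module, $\lambda^*=\lambda$, and both $\lambda$ and $p^i\lambda$ are restricted. Hence $i=0$. Next put
\[
\mu=\begin{cases}
(q-1)\omega_1, & \textrm{if }S=\PSL_n(q),\\
(q-1)\omega_1+\omega_2, & \textrm{if }S=\PSU_n(q),\\
\omega_1+2\omega_n, & \textrm{if }S=\PO^\e_{2n}(q).
\end{cases}
\]
In the last case $d=4$, so $q\geq 3$. Thus $\mu$ is always restricted, and $Z(\G^F)$ acts trivially on $L(\mu)$. Moreover $\mu^*\neq\mu$, because $\PSU_3(2)$ is not simple. Hence $j=1$.

It follows that $\alpha$ inverts a cyclic subgroup of order $d\geq 3$ of $\Out(S)$. This contradicts Lemma \ref{central}.
\end{proof}

\section{Linear, unitary and symplectic groups}

Let $S=\PSL^\e_n(q)$, and put $d=\gcd(n,q-\e)$. If $\e=1$, let $V=\F_q^n$ and $H=\GL(V)$. If $\e=-1$, let $V$ be an $n$-dimensional Hermitian space over $\F_{q^2}$ and $H=\rU(V)$. The group $A=\det(H)$ is cyclic of order $q-\e$. The determinants of the scalars in $H$ form the subgroup $A^n=A^d$.

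We define an automorphism $\alpha$ of $H$ as follows. If $\e=1$, fix a nondegenerate symmetric bilinear form $B_0$ on $V$. Put $\alpha(g)=(g^*)^{-1}$, where $g^*$ is the adjoint of $g$ with respect to $B_0$.

If $\e=-1$, an \emph{anti-unitary involution} is a semilinear map $\beta:V\rightarrow V$ such that $\beta^2=1$ and $\langle\beta x,\beta y\rangle=\overline{\langle x,y\rangle}$. Its fixed space $V^\beta$ is an $\F_q$-form of $V$, on which the Hermitian form is symmetric. Fix such an involution $\beta_0$, let $B_0$ be the form on $V^{\beta_0}$, and put $\alpha(g)=\beta_0g\beta_0$.

If $d=2$, then $q$ is odd and $n$ is even, and in both cases we choose $B_0$ to be hyperbolic. The automorphism $\alpha$ induces an automorphism of $S$.

\begin{lemma}\label{even}
For every $g\in H$, there is an element $a\in H$ such that
\[
 \alpha(g)=ag^{-1}a^{-1}.
\]
If $d=2$ and all Jordan blocks of $g$ have even size, then $a$ can be chosen with $\det a\in A^2$.
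\end{lemma}
\begin{proof}
Suppose that $\e=1$. On a cyclic module $\F_q[t]/(P)$, the coefficient of $t^{\deg P-1}$ in the product $xy$ is a nondegenerate symmetric form for which $t$ is self-adjoint. Hence $g$ is self-adjoint for some nondegenerate symmetric form $B$ on $V$. Writing $B(x,y)=B_0(ax,y)$, we get $g^*=aga^{-1}$.

Suppose that $\e=-1$. By \cite[Theorem A]{rv}, there is an anti-unitary involution $\beta$ with $\beta g\beta=g^{-1}$. We take $a=\beta_0\beta$.

Now let $d=2$, and assume that all Jordan blocks of $g$ have even size. Put
\[
 W=\sum_{P}\sum_{j\geq 1}\left(\im P(g)^j\cap\ker P(g)^j\right),
\]
where $P$ runs over the monic irreducible polynomials other than $t$. On a cyclic summand of $V$ with minimal polynomial $P^{2m}$, this subspace is the image of $P(g)^m$. Thus $\dim W=n/2$.

We claim that $W$ is totally isotropic for $B$, or for the Hermitian form, respectively. The adjoint of $P(g)$ is $P^\dagger(g)$ times an invertible polynomial in $g$. Here $P^\dagger=P$ if $\e=1$, and the roots of $P^\dagger$ are the $(-q)$-th powers of the roots of $P$ if $\e=-1$. So the $P$-primary component of $V$ is orthogonal to all primary components except the $P^\dagger$-primary one. Moreover, $\ker P(g)^j$ is orthogonal to $\im P^\dagger(g)^l$ when $j\leq l$. By symmetry, this gives the claim.

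If $\e=1$, then $B$ is hyperbolic, and so $\det a$ is a square. If $\e=-1$, then $\beta$ preserves $W$, because $\beta P(g)\beta$ is the adjoint of $P(g)$. Thus $V^\beta$ is hyperbolic. An isometry $V^{\beta_0}\rightarrow V^\beta$ extends to an element $u\in H$ with $\beta=u\beta_0u^{-1}$. Therefore
\[
 \det a=\det(\beta_0u\beta_0)\,(\det u)^{-1}=(\det u)^{-2}\in A^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{odd}
If $g\in H$ has a Jordan block of odd size, then $\det(C_H(g))\cdot A^2=A$.
\end{lemma}
\begin{proof}
Let $\mathbf C$ be the centralizer of $g$ in $\GL_n(\overline{\F}_p)$. Modulo its unipotent radical, $\mathbf C$ is a product of general linear groups, one for each eigenvalue and each block size $k$ that occurs. On such a factor, the determinant of $\GL_n$ is the $k$-th power of the determinant of the factor. Since some $k$ is odd, the kernel $\mathbf N$ of $\det:\mathbf C\rightarrow\overline{\F}_p^\times$ has a cyclic component group of odd order.

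Let $F$ be the Frobenius map that defines $H$. By Lang's theorem, $A/\det(C_H(g))$ embeds into $H^1(F,\mathbf N/\mathbf N^\circ)$, and hence has odd order.
\end{proof}

\begin{lemma}\label{linear}
Theorems \ref{main1} and \ref{main2} hold for the groups $\PSL_n(q)$ and $\PSU_n(q)$.
\end{lemma}
\begin{proof}
By Lemma \ref{even}, every element of $S$ is inverted by an automorphism. So $S$ is achiral by Lemma \ref{word}.

If $d\geq 3$, then Lemma \ref{diag} applies. Suppose that $d\leq 2$. The element $a$ of Lemma \ref{even} may be multiplied on the right by any element of $C_H(g)$. By Lemmas \ref{even} and \ref{odd}, we may therefore assume that $\det a\in A^d$. After multiplying $a$ by a scalar, we have $\det a=1$. Thus $\alpha$ is dualizing on $S$.
\end{proof}

\begin{lemma}\label{symplectic}
Theorems \ref{main1} and \ref{main2} hold for the groups $\PSp_{2n}(q)$.
\end{lemma}
\begin{proof}
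If $q$ is even, then the group is real by Theorem \ref{real}. If $q$ is odd, then every element of $\Sp_{2n}(q)$ is a product of two involutory similitudes with multiplier $-1$ (\cite{wo}), and so it is inverted by such a similitude. The similitudes with multiplier $-1$ form a single coset of $\Sp_{2n}(q)$. Hence conjugation by any one of them is dualizing.
\end{proof}

\section{Orthogonal groups}

Let $V$ be a nondegenerate quadratic space of dimension $N\geq 7$ over $\F_q$, where $q$ is odd if $N$ is odd. Write $\SO(V)$ for the kernel of the Dickson invariant $\rO(V)\rightarrow\Z/2\Z$. If $q$ is even, then $\Omega(V)=\SO(V)$. If $q$ is odd, then $\Omega(V)$ is the kernel in $\SO(V)$ of the spinor norm $\theta$. Put $S=\PO(V)$.

We will use the following fact (see \cite[Chapter 2]{kl}). If $N=2n$ and $V$ has type $\e$, then
\begin{equation}\label{so}
 \SO(V)=\{\pm1\}\cdot\Omega(V)\qquad\textrm{whenever } q^n\not\equiv\e\pmod 4.
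\end{equation}

\begin{lemma}\label{dickson}
If $N=2n$, then every $g\in\SO(V)$ is inverted by an element of $\rO(V)$ whose Dickson invariant is $n$ modulo $2$.
\end{lemma}
\begin{proof}
Let $k\equiv n\pmod 2$ be a large integer. Let $W$ be the quadratic space of dimension $2k$ whose type $\eta$ is opposite to that of $V$. The group $\SO(W)$ has a cyclic maximal torus of order $q^k-\eta$. A generator $t$ of this torus has the eigenvalues
\[
 \zeta^{\pm q^i}\qquad(0\leq i<k),
\]
where $\zeta$ has order $q^k-\eta$. As $k$ is large, these $2k$ eigenvalues are distinct, and none of them is an eigenvalue of $g$.

The space $V\oplus W$ has minus type, and its dimension is divisible by $4$. By Theorem \ref{real} and \eqref{so}, the group $\SO(V\oplus W)$ is real. Let $r\in\SO(V\oplus W)$ invert $g\oplus t$. By the choice of $t$, the element $r$ preserves $V$ and $W$.

Over $\overline{\F}_p$, the space $W$ is an orthogonal sum of $k$ hyperbolic planes, each spanned by two eigenlines of $t$ with inverse eigenvalues. In each plane $r$ interchanges the two lines, and so acts as a reflection. Hence $r|_W$ has Dickson invariant $k$. The same then holds for $r|_V$.
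\end{proof}

\begin{lemma}\label{orth1}
Theorem \ref{main1} holds for all the groups $\PO(V)$. Theorem \ref{main2} holds for them when $N\equiv 2\pmod 4$.
\end{lemma}
\begin{proof}
Every element of $\Omega(V)$ is inverted by an element of $\rO(V)$. This follows from Lemma \ref{dickson} if $N$ is even. If $N$ is odd, it holds because every isometry is a product of two involutions in odd characteristic (\cite{wo}). Thus $S$ is achiral.

Let $N=2n$ with $n$ odd. If $q\equiv\e\pmod 4$, then Lemma \ref{diag} applies. Otherwise \eqref{so} holds. By Lemma \ref{dickson}, conjugation by a fixed reflection then takes each $g\in\Omega(V)$ to an $\Omega(V)$-conjugate of $g^{-1}$.
\end{proof}

By Theorem \ref{real}, it remains to treat Theorem \ref{main2} in the following situation:
\begin{equation}\label{rest}
\begin{array}{c}
 q\equiv 3\pmod 4,\qquad N\geq 7,\qquad N\neq 8,9,\\
 \textrm{and either $N$ is odd, or $4\mid N$ and $V$ has plus type.}
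\end{array}
\end{equation}

For a nondegenerate subspace $U$, let $\det U$ be the product of the values of the quadratic form on an orthogonal basis of $U$, taken modulo squares. It is the spinor norm of the map that is $-1$ on $U$ and $1$ on $U^\perp$.

Let $\lambda=2k+1$ be an odd positive integer. Let $U_\lambda$ be the space with basis $v_{-k},\dots,v_k$ and symmetric form
\[
 (v_i,v_j)=c\,(-1)^i\,\delta_{i,-j},
\]
where the scalar $c$ is chosen so that $\det U_\lambda=1$. The nilpotent operator $e$ given by $ev_i=v_{i+1}$ and $ev_k=0$ is skew-adjoint. Hence
\[
 u_\lambda=(1+e)(1-e)^{-1}
\]
is a unipotent isometry with a single Jordan block.

Define an isometry $r_\lambda$ by $r_\lambda v_i=(-1)^iv_i$. It anticommutes with $e$, so it inverts $u_\lambda$. Its $(-1)$-eigenspace is a sum of $a(\lambda)=\lfloor(\lambda+1)/4\rfloor$ hyperbolic planes. Therefore
\begin{equation}\label{spinor}
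 \det r_\lambda=1\qquad\textrm{and}\qquad\theta(r_\lambda)=(-1)^{a(\lambda)}.
\end{equation}

\begin{lemma}\label{split}
Assume \eqref{rest}. Then there is an element $g\in\Omega(V)$ with the following properties.
\begin{enumerate}
\item The element $g$ is conjugate to $g^{-1}$ in $\Omega(V)$.
\item Every $y\in\SO(V)$ with $ygy^{-1}=\pm g$ belongs to $\Omega(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose two sets $X$ and $Y$ of odd integers as follows.
\[
\begin{array}{c|c|c|c|c|c}
N \bmod 8 & \pm1 & 3 & 5 & 0 & 4\\ \hline
X & \{N\} & \{N-6\} & \{N-10\} & \{1,N-1\} & \{1,N-7\}\\
Y & \emptyset & \{1,5\} & \{3,7\} & \emptyset & \{1,5\}
\end{array}
\]
In each case $|Y|$ is even, and
\begin{equation}\label{parity}
 \sum_{\lambda\in X}a(\lambda)+\sum_{\lambda\in Y}a(\lambda)\equiv 0\pmod 2.
\end{equation}
Form the orthogonal sums
\[
 V_+=\bigoplus_{\lambda\in X}U_\lambda\qquad\textrm{and}\qquad V_-=\bigoplus_{\lambda\in Y}U_\lambda.
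\]
The space $V_+\oplus V_-$ has dimension $N$ and determinant $1$. After scaling the form on $V$ if $N$ is odd, we may identify it with $V$. Put
\[
 g=\bigoplus_{\lambda\in X}u_\lambda\ \oplus\ \bigoplus_{\lambda\in Y}(-u_\lambda).
\]
Since $\dim V_-$ is even and $\det V_-=1$, we have $g\in\Omega(V)$. The sum of the maps $r_\lambda$ inverts $g$, and it lies in $\Omega(V)$ by \eqref{spinor} and \eqref{parity}. This gives (1).

The Jordan blocks of $g$ are pairwise non-isomorphic. So the commutant of $g$ in $\operatorname{End}(V)$, modulo its radical, is a product of copies of $\F_q$, one for each block. Taking adjoints fixes the projections onto the blocks, and hence acts trivially on this product. It follows that an isometry commuting with $g$ is the product of a unipotent isometry and a map which is $\pm1$ on each block. Since $p$ is odd and $\det U_\lambda=1$, all these isometries have trivial spinor norm. This gives (2) when $ygy^{-1}=g$.

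If $ygy^{-1}=-g$, then $X=Y$, and so $N=12$. Let $s$ be the involution which interchanges the two copies $V_+$ and $V_-$ of $U_1\oplus U_5$. Then $sgs^{-1}=-g$. The $(-1)$-eigenspace of $s$ is $U_1\oplus U_5$ with its form multiplied by $2$, so $\theta(s)=1$. As $s^{-1}y$ commutes with $g$, we conclude that $\theta(y)=1$.
\end{proof}

\begin{lemma}\label{orth2}
Theorem \ref{main2} holds for all the groups $\PO(V)$.
\end{lemma}
\begin{proof}
We may assume \eqref{rest}. Then $S$ is not real, and $f$ is odd. The group $\Out(S)$ is $\Z/2\Z\times\Z/f\Z$ if $N$ is odd, and $D_8\times\Z/f\Z$ if $N$ is even, where $D_8$ is dihedral of order $8$ (\cite[Chapter 2]{kl}). In both cases it has a unique central involution. The image of $\SO(V)$ in $\Out(S)$ is a normal subgroup of order $2$, so it is generated by this involution.

By Lemma \ref{central}, a dualizing automorphism would therefore be the conjugation by some $x\in\SO(V)\setminus\Omega(V)$. Let $g$ be as in Lemma \ref{split}. By (2), the images of $xgx^{-1}$ and $g$ are not conjugate in $S$. By (1), neither are the images of $xgx^{-1}$ and $g^{-1}$. Hence $S$ has no dualizing automorphism.
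\end{proof}

\section{Exceptional groups}

The groups $G_2(2)'\cong\PSU_3(3)$ and ${}^2G_2(3)'\cong\PSL_2(8)$ have been treated above. Here we consider the remaining simple groups of exceptional Lie type, including the Suzuki groups, the Ree groups and the Tits group ${}^2F_4(2)'$.

\begin{lemma}\label{character}
Let $S$ be one of these groups, other than ${}^3D_4(q)$. Then $S$ has an irreducible character which is fixed by $\Aut(S)$ and is not real-valued.
\end{lemma}
\begin{proof}
The Tits group has two non-real characters of degree $27$, and each of them extends to its automorphism group ${}^2F_4(2)$ (\cite{atlas}).

In all other cases, $S$ has a cuspidal unipotent character whose field of values is imaginary quadratic (\cite[Section 5]{ge}). In types $G_2$, $F_4$, $E_6$, ${}^2E_6$ and $E_8$ we may take the character $G_2[\theta]$, $F_4[\theta]$, $E_6[\theta]$, ${}^2E_6[\theta]$ or $E_8[\theta]$, whose field of values is $\mathbb Q(\sqrt{-3})$. In type $E_7$ we may take $E_7[\xi]$, whose field of values is $\mathbb Q(\sqrt{-q})$. For the Suzuki and Ree groups we may take a cuspidal unipotent character with field of values $\mathbb Q(\sqrt{-1})$ or $\mathbb Q(\sqrt{-3})$.

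By a result of Lusztig (see \cite[Theorem 2.5]{ma}), the unipotent characters of these groups are fixed by all automorphisms, apart from some non-cuspidal characters of $G_2(3^f)$ and $F_4(2^f)$. Hence the chosen character is fixed by $\Aut(S)$.
\end{proof}

\begin{lemma}\label{exceptional}
Theorems \ref{main1} and \ref{main2} hold for the simple groups of exceptional Lie type.
\end{lemma}
\begin{proof}
The groups ${}^3D_4(q)$ are real by Theorem \ref{real}. In the other cases, let $\chi$ be as in Lemma \ref{character}, and choose $g\in S$ with $\chi(g)\notin\mathbb R$. For every $\alpha\in\Aut(S)$,
\[
 \chi(\alpha(g))=\chi(g)\neq\chi(g^{-1}).
\]
So no automorphism inverts $g$. By Lemma \ref{word}, the group $S$ is chiral and has no dualizing automorphism.
\end{proof}

\section{Alternating and sporadic groups}

The next lemma is elementary, and we include its proof for completeness.

\begin{lemma}\label{alternating}
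Theorems \ref{main1} and \ref{main2} hold for the groups $A_n$ with $n\geq 5$.
\end{lemma}
\begin{proof}
The symmetric group $S_n$ is real, so $A_n$ is achiral.

The $S_n$-class of an element $g\in A_n$ splits in $A_n$ exactly when the cycles of $g$ have distinct odd lengths. If there are $r$ such cycles, counting fixed points, then every permutation inverting $g$ has sign $(-1)^{(n-r)/2}$. Thus some element of $S_n$ induces a dualizing automorphism if and only if all the possible values of $r$ are congruent modulo $4$.

If $n$ is odd, then only $r=1$ occurs for $n\leq 7$, while $r=1$ and $r=3$ both occur for $n\geq 9$. If $n$ is even, then only $r=2$ occurs for $n\leq 14$, while $r=2$ and $r=4$ both occur for $n\geq 16$. Since $\Aut(A_n)=S_n$ for $n\neq 6$, a dualizing automorphism exists exactly for
\[
 n=5,\ 6,\ 7,\ 8,\ 10,\ 12,\ 14.
\]
For $n=5,6,10,14$ the sign above is $1$, and the group is real.
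\end{proof}

\begin{lemma}\label{sporadic}
Theorems \ref{main1} and \ref{main2} hold for the sporadic groups.
\end{lemma}
\begin{proof}
All facts used here are read from the character tables in \cite{atlas}. The groups $J_1$ and $J_2$ are real. Each of the following sixteen groups has an element of the indicated order which is not conjugate to its inverse in $\Aut(S)$.
\[
\begin{array}{c|l}
\textrm{order} & S\\ \hline
7 & M_{22},\ J_4\\
11 & M_{11},\ McL,\ Ly\\
16 & Ru\\
23 & M_{23},\ M_{24},\ Co_1,\ Co_2,\ Co_3,\ Fi_{23},\ Fi_{24}',\ B,\ M\\
31 & Th
\end{array}
\]
By Lemma \ref{word}, these groups are chiral and have no dualizing automorphism.

The other eight groups have $|\Out(S)|=2$, and they are not real. The second column of the next table lists the orders of the elements that are not conjugate in $S$ to their inverses.
\[
\begin{array}{c|c|c}
S & \textrm{non-real classes} & \textrm{real classes interchanged}\\ \hline
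M_{12} & 11 & 4\\
J_3 & 19 & 5\\
HS & 11,\ 20 & 8\\
Suz & 6,\ 9,\ 18 & 13\\
He & 7,\ 14,\ 21,\ 28 & 17\\
HN & 19,\ 35,\ 40 & 5\\
Fi_{22} & 11,\ 16,\ 18,\ 22 & 13\\
O'N & 20,\ 31 & 8
\end{array}
\]
In each case an outer automorphism takes every non-real class to its inverse, so $S$ is achiral. It also interchanges two distinct real classes, whose elements have the order given in the third column. Hence it is not dualizing.
\end{proof}

By the classification of finite simple groups, Lemmas \ref{linear}, \ref{symplectic}, \ref{orth1}, \ref{orth2}, \ref{exceptional}, \ref{alternating} and \ref{sporadic} cover every $S$. Together with the uniqueness assertion in Lemma \ref{central}, they establish Theorems \ref{main1} and \ref{main2}.

\end{document}
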